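# A short proof of the finite test for ultrarigidity of periodic frameworks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malestein and Theran proved that infinitesimal ultrarigidity of a periodic framework can be tested by evaluating finitely many polynomials at torsion points of explicitly bounded order. We give a short, self-contained proof, valid in every dimension and for arbitrary real coordinates. Its arithmetic part uses only the pigeonhole principle and the degrees of cyclotomic fields. The proof also replaces a constant of size $e^{\Theta(d^2)}$ in their key inequality by $1$.

## 1. The theorem

For $x\in(\mathbb C^\times)^d$ and $\alpha\in\mathbb Z^d$, write $x^\alpha=x_1^{\alpha_1}\cdots x_d^{\alpha_d}$. A *torsion point* is an element of finite order in $(\mathbb C^\times)^d$, and $\mathbf 1=(1,\dots,1)$. We write $\zeta_r=\exp(2\pi\mathrm i/r)$, $\varphi$ for Euler's function, and $\mathbb Q^{\rm ab}$ for the field generated by all roots of unity. Logarithms are natural, and the dot product is bilinear.

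A *periodic framework* [BS, MT] is described by its *colored quotient graph* $(G,\gamma)$, points $p_1,\dots,p_n\in\mathbb R^d$, and a matrix $L\in\mathbb R^{d\times d}$. Here $G$ is a finite directed multigraph on $\{1,\dots,n\}$, with loops allowed, and each edge $e\colon i\to j$ has a color $\gamma_e\in\mathbb Z^d$. For each $z\in\mathbb Z^d$, the joint $(i,z)$ lies at $p_i+Lz$, and the edge $e$ gives a bar from $(i,z)$ to $(j,z+\gamma_e)$. The vector along this bar is
$$h_e=p_j+L\gamma_e-p_i .$$

Let $\Lambda\le\mathbb Z^d$ have finite index. The space $\mathcal M_\Lambda$ of *$\Lambda$-periodic infinitesimal motions* consists of the pairs $(u,M)$, with $u_1,\dots,u_n\colon\mathbb Z^d\to\mathbb R^d$ and $M\in\mathbb R^{d\times d}$, such that for all $z$
$$u_i(z+\lambda)=u_i(z)+M\lambda\quad(\lambda\in\Lambda),\qquad h_e\cdot\bigl(u_j(z+\gamma_e)-u_i(z)\bigr)=0\quad(e\colon i\to j).$$
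Clearly $\mathcal M_{\mathbb Z^d}\subseteq\mathcal M_\Lambda$.

The framework is *infinitesimally rigid* if $\mathcal M_{\mathbb Z^d}$ consists only of the motions induced by isometries of $\mathbb R^d$. It is *infinitesimally ultrarigid* if the same holds for every $\mathcal M_\Lambda$. (In [MT] these conditions are phrased as $\dim\mathcal M_\Lambda=\binom{d+1}2$.) With either wording, an infinitesimally rigid framework is infinitesimally ultrarigid exactly when $\mathcal M_\Lambda=\mathcal M_{\mathbb Z^d}$ for all $\Lambda$.

Let $S(x)$ be the matrix with $dn$ columns and one row for each edge $e\colon i\to j$, defined by
$$(S(x)v)_e=h_e\cdot(x^{\gamma_e}v_j-v_i),\qquad v\in(\mathbb C^d)^n .$$
Let $f_1,\dots,f_s$ be its $dn\times dn$ minors, each multiplied by a monomial to make it an ordinary polynomial. Their common zeros in $(\mathbb C^\times)^d$ are the points where $S(x)$ is not injective. This remains true if $G$ has fewer than $dn$ edges and the list is empty. Because of translations, $\mathbf 1$ is always a common zero.

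Let $K$ be the field generated over $\mathbb Q$ by the coefficients of $f_1,\dots,f_s$, and put
$$k=[K\cap\mathbb Q^{\rm ab}:\mathbb Q],\qquad D=\max\Bigl(1,\ \sum_e\|\gamma_e\|_1\Bigr).$$
The following is the main theorem of Malestein and Theran [MT, Theorem 1], with its constant specified.

**Theorem 1.** *The degree $k$ is finite. Among the positive integers $N$ with*
$$\varphi(N)\le kD\,N^{1-1/d}\tag{1}$$
*there is a largest one, $N_0$, and*
$$N_0\le\bigl(6dkD\log(3dkD)\bigr)^d.\tag{2}$$
*An infinitesimally rigid periodic framework is infinitesimally ultrarigid if and only if $\mathbf 1$ is the only torsion point of order at most $N_0$ at which $f_1,\dots,f_s$ all vanish. If $p$ and $L$ are rational, then $k=1$, so $N_0$ depends only on $d$ and the colored graph.*

The substance of Theorem 1 is a statement about polynomials. The *width* of a Laurent polynomial $\sum c_\alpha x^\alpha$ is the largest $\ell^1$-distance between two exponents occurring in it. The zero polynomial has width $0$.

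**Theorem 2.** *Let $K\subseteq\mathbb C$ be any field with $k=[K\cap\mathbb Q^{\rm ab}:\mathbb Q]<\infty$, and let $D\ge1$. Let $Z\subseteq(\mathbb C^\times)^d$ be the common zero set of a family of Laurent polynomials over $K$ of width at most $D$. If $Z$ contains a torsion point other than $\mathbf 1$, then the least order $N$ of such a point satisfies (1).*

## 2. Earlier proofs, and what is new

**The reduction to torsion points** is due to Power [P] for a fixed lattice. The case of a flexible lattice is in Connelly–Shen–Smith [CSS] and in [MT]. We reprove it as Lemma 3 and claim no novelty for it.

**The bound on the order** is the main work in [MT, §3]. For frameworks, they obtain (1) with the extra factor
$$C_d=(4/3)^{(d-1)(2d-3)/4}\,d^{(d-1)/2}$$
on the right. Writing $\hat C=C_dkD$, they deduce a cutoff of the form $(\hat C\log\hat C)^d$.

Their strategy goes back to Liardet (see [La, Ch. 8]). A torsion point $\omega\in Z$ of large order lies on a one-dimensional torsion coset of small degree, and this coset is forced to lie in $Z$. They construct equations for the coset from reduced bases of two lattices, a saturation, and Hadamard's inequality. They prove that the coset is irreducible and compare a Galois orbit with Heintz's affine Bézout inequality. Finally they solve a system of congruences to find a point of smaller order on the coset.

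The shortest earlier argument I know for producing such a coset is in H. Schmidt's note on Manin–Mumford [S]. He uses the pigeonhole principle to find a multiple of the exponent vector of $\omega$ that has size at most $N^{1-1/(2d)}$ modulo $N$. The multiplier need not be prime to $N$. So he splits off its gcd with $N$, corrects the cofactor to a unit by means of an auxiliary product of primes, and passes to a Galois conjugate of $\omega$. This avoids Bézout's theorem. Schefer [Sc] also avoids it by restricting to parametrized cosets, which he obtains from Minkowski's second theorem and Smith normal form.

Other effective approaches include those of Hindry [H] and Bombieri–Zannier [BZ], vanishing sums of roots of unity [CJ, Le], and bounds for the number of maximal torsion cosets [AS, M]. For fixed $d$, the count in [M] leads to asymptotically better bounds on orders than (1), but its proof is much heavier.

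**What is new.** We keep Liardet's strategy and, like Schmidt, start from Dirichlet's pigeonhole argument. If $q$ is the multiplier it provides, we do not turn $q$ into a Galois automorphism. We divide by it, and so write a point of order $N$ in terms of a root of unity of the *larger* order $qN$:
$$\omega=\bigl(\zeta_q^{a_1}\zeta_{qN}^{b_1},\ \dots,\ \zeta_q^{a_d}\zeta_{qN}^{b_d}\bigr),\qquad 0<q<N,\quad \|b\|_\infty\le N^{1-1/d}.$$
This one formula does three jobs.

- Replacing $\zeta_{qN}$ by a variable $t$ gives the coset.
- The inequality $\varphi(qN)\ge\varphi(q)\varphi(N)$ forces the coset into $Z$. It holds whether or not $q$ is prime to $N$.
- Setting $t=1$ gives a point of smaller order.

So the proof needs neither the lattice reduction and algebraic geometry of [MT] nor the correction to a unit and the conjugation of [S]. It also gives the constant $1$ in Theorem 2, which is optimal (§5). The only substantial arithmetic fact we quote is Gauss's theorem that $[\mathbb Q(\zeta_r):\mathbb Q]=\varphi(r)$.

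## 3. Proof of Theorem 2

Put $K_0=K\cap\mathbb Q^{\rm ab}$. The minimal polynomial of $\zeta_r$ over $K$ divides $X^r-1$, so its coefficients lie in $K_0$. Hence
$$\varphi(r)\le[K_0(\zeta_r):\mathbb Q]\le k\,[K(\zeta_r):K].$$
For all positive integers $q$ and $N$, it follows that
$$[K(\zeta_{qN}):K(\zeta_q)]=\frac{[K(\zeta_{qN}):K]}{[K(\zeta_q):K]}\ \ge\ \frac{\varphi(qN)}{k\,\varphi(q)}\ \ge\ \frac{\varphi(N)}k.\tag{3}$$
The last step is immediate from the formula $\varphi(r)=r\prod_{\ell\mid r}(1-1/\ell)$, where $\ell$ runs over primes.

Now let $\omega\in Z$ be a torsion point whose order $N$ violates (1). Then $\varphi(N)>1$, so $N\ge3$. It suffices to find a torsion point in $Z\setminus\{\mathbf 1\}$ of order less than $N$.

**Step 1: a curve through $\omega$.** Write $\omega=\exp(2\pi\mathrm i\,\theta)$ coordinatewise, with $\theta\in\frac1N\mathbb Z^d$. The points $0,\theta,\dots,(N-1)\theta$ are distinct in $\mathbb R^d/\mathbb Z^d$. Let $\rho$ be the least sup-norm distance between two of them in this torus. The open cubes of side $\rho$ centered at these points are disjoint, so $N\rho^d\le1$. Subtracting a closest pair gives
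$$q\theta=a+\frac bN,\qquad 0<q<N,\quad a,b\in\mathbb Z^d,\quad 0<\|b\|_\infty=N\rho\le N^{1-1/d}.$$
Define
$$\psi(t)=\bigl(\zeta_q^{a_1}t^{b_1},\ \dots,\ \zeta_q^{a_d}t^{b_d}\bigr),\qquad t\in\mathbb C^\times .$$
Since $\theta=a/q+b/(qN)$, we have $\omega=\psi(\zeta_{qN})$.

**Step 2: the curve lies in $Z$.** Let $f=\sum c_\alpha x^\alpha$ belong to the family defining $Z$. Then
$$f(\psi(t))=\sum_\alpha c_\alpha\,\zeta_q^{\alpha\cdot a}\,t^{\alpha\cdot b}.$$
Any two exponents of $t$ here differ by at most
$$D\|b\|_\infty\le DN^{1-1/d}<\varphi(N)/k .$$
So, up to a power of $t$, this is a polynomial over $K(\zeta_q)$ of degree less than $\varphi(N)/k$. It vanishes at $\zeta_{qN}$, so by (3) it is identically zero. Thus $\psi(t)\in Z$ for every $t\in\mathbb C^\times$.

**Step 3: a point of smaller order.** The point $\psi(1)\in Z$ has order at most $q<N$. If $\psi(1)\ne\mathbf 1$, we are done. Otherwise $\psi(t)=(t^{b_1},\dots,t^{b_d})$. Put $g=\gcd(b_1,\dots,b_d)$. Some $b_j/g$ is odd, so
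$$\psi(\zeta_{2g})=\bigl((-1)^{b_1/g},\dots,(-1)^{b_d/g}\bigr)\in Z$$
has order exactly $2$, which is less than $N$. $\blacksquare$

## 4. Proof of Theorem 1

**Lemma 3** ([P, CSS, MT]). *We have $\mathcal M_\Lambda=\mathcal M_{\mathbb Z^d}$ for all $\Lambda$ of finite index if and only if $S(\omega)$ is injective for every torsion point $\omega\ne\mathbf 1$.*

*Proof.* Substitute $u_i(z)=w_i(z)+Mz$. Then $(u,M)\in\mathcal M_\Lambda$ exactly when $w=(w_1,\dots,w_n)$ is $\Lambda$-periodic and
$$h_e\cdot\bigl(w_j(z+\gamma_e)-w_i(z)\bigr)=-h_e\cdot M\gamma_e\tag{4}$$
for all $z$ and all $e\colon i\to j$. Such a motion lies in $\mathcal M_{\mathbb Z^d}$ exactly when $w$ is constant.

Given such a motion, expand $w(z)=\sum_\omega\omega^z\,\hat w(\omega)$ in the characters of the finite group $\mathbb Z^d/\Lambda$. These are indexed by torsion points $\omega$. The left side of (4) is $\sum_\omega\omega^z\,(S(\omega)\hat w(\omega))_e$, and the right side does not depend on $z$. Hence $S(\omega)\hat w(\omega)=0$ for every $\omega\ne\mathbf 1$. If all these matrices are injective, then $w$ is constant.

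Conversely, suppose that $S(\omega)v=0$, where $v\neq0$ and $\omega$ has order $N>1$. Then $z\mapsto\omega^zv$ is nonconstant, is $N\mathbb Z^d$-periodic, and solves (4) with $M=0$. Its real and imaginary parts also solve (4), and at least one of them is nonconstant. So $\mathcal M_{N\mathbb Z^d}\ne\mathcal M_{\mathbb Z^d}$. $\blacksquare$

Three routine checks remain.

**The minors have width at most $D$.** Row $e$ of $S(x)$ has the form $r_e+x^{\gamma_e}r'_e$, with constant rows $r_e$ and $r'_e$. By multilinearity of the determinant, every exponent occurring in a minor is $\sum_{e\in F}\gamma_e$ for some set $F$ of edges. Two such sums are at $\ell^1$-distance at most $\sum_e\|\gamma_e\|_1$. Multiplying by a monomial does not change the width.

**The degree $k$ is finite.** The field $K$ is finitely generated, so it is a finite extension of a purely transcendental extension $T=\mathbb Q(t_1,\dots,t_m)$, possibly with $m=0$. The $t_j$ remain algebraically independent over $\overline{\mathbb Q}$. Clearing denominators and comparing coefficients therefore shows that algebraic numbers which are linearly independent over $\mathbb Q$ remain so over $T$. Hence $k\le[K:T]$. If $p$ and $L$ are rational, then $K=\mathbb Q$ and $k=1$.

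**The bound (2).** The value $N=2$ satisfies (1). Let $N\ge2$ be any solution, and let $r$ be the number of its distinct prime factors. The $j$-th smallest of these is at least $j+1$, so
$$\frac N{\varphi(N)}\le\prod_{j=1}^r\frac{j+1}j=r+1\le2\log_2N\le3\log N .$$
Put $y=N^{1/d}$ and $B=3dkD$. Then (1) gives $y\le B\log y$. Since $\log y\le\sqrt y$, we get $y\le B^2$, and therefore $y\le2B\log B$. So $N_0$ exists and satisfies (2).

**Conclusion.** By Lemma 3, an infinitesimally rigid framework fails to be infinitesimally ultrarigid exactly when $f_1,\dots,f_s$ have a common torsion zero other than $\mathbf 1$. By Theorem 2, this happens exactly when they have such a zero of order at most $N_0$. $\blacksquare$

## 5. Complements

Nothing in this section is needed for Theorem 1.

**Fixed lattice and fixed volume.** These variants in [MT] restrict $M$ to a linear subspace that does not depend on $\Lambda$, namely $M=0$ or $\operatorname{tr}(L^{-1}M)=0$. The proof of Lemma 3 applies unchanged. So Theorem 1 holds in both variants, with the same polynomials and the same $N_0$.

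**Total degree in place of width.** Suppose that the polynomials in Theorem 2 are, up to monomial factors, ordinary polynomials of total degree at most $\delta$, where $\delta\ge1$. Their width is at most $2\delta$, so Theorem 2 contains the general torsion point theorem [MT, Theorem 3]. A change of norm improves the factor $2$ and gives
$$\varphi(N)\le c_d\,k\,\delta\,N^{1-1/d},\qquad c_d=\frac2{(d+1)^{1/d}}\in[1,2).\tag{5}$$

To prove this, use the norm
$$|b|=\max(0,b_1,\dots,b_d)-\min(0,b_1,\dots,b_d).$$
The exponents in Step 2 then differ by at most $\delta|b|$. The unit ball of this norm has volume $d+1$, because it splits into $d+1$ unimodular images of the unit cube according to which of $0,b_1,\dots,b_d$ is smallest.

Minkowski's theorem states that a compact, centrally symmetric convex body of volume at least $2^d$ times the covolume of a lattice contains a nonzero lattice point. Apply it to the lattice $\mathbb Z^d+\mathbb Z\theta$, which has covolume $1/N$. We obtain a nonzero vector $b/N=q\theta-a$ with $0\le q<N$ and $|b/N|\le c_dN^{-1/d}$. If $N$ violates (5), this norm is less than $1$. The vector is then not integral, so $q\ne0$. The rest of §3 applies as before and proves (5).

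We have $c_d\le C_d$ for every $d$. Indeed, $c_1=C_1=1$, $c_2<\sqrt2<C_2$, and $c_d<2<C_d$ for $d\ge3$. So every cutoff allowed by the criteria of [MT, Propositions 3.8 and 3.9] is also justified by the present proof.

**Sharpness of the constant.** For a prime $\ell$, consider the system over $\mathbb Q$
$$x_{j+1}=x_j^{\ell}\quad(1\le j<d),\qquad 1+x_d+\dots+x_d^{\ell-1}=0 .$$
Its polynomials have width at most $\ell+1$ and total degree at most $\ell$. It has solutions, and all of them have order $N=\ell^d$, for which
$$\varphi(N)=(\ell-1)N^{1-1/d}.$$
Letting $\ell\to\infty$ shows that the constant $1$ in Theorem 2 cannot be lowered in any dimension. It also shows that the best constant in (5) lies between $1$ and $c_d<2$. Malestein and Theran ask at the end of [MT, §3] whether their rapidly growing $C_d$ is optimal in any asymptotic sense. By (5), it is not.

## References

[AS] I. Aliev and C. Smyth, *Solving algebraic equations in roots of unity*, arXiv:0704.1747.

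[BS] C. S. Borcea and I. Streinu, *Periodic frameworks and flexibility*, Proc. R. Soc. A 466 (2010).

[BZ] E. Bombieri and U. Zannier, *Algebraic points on subvarieties of $\mathbb G_m^n$*, Int. Math. Res. Not. (1995).

[CJ] J. H. Conway and A. J. Jones, *Trigonometric diophantine equations (On vanishing sums of roots of unity)*, Acta Arith. 30 (1976).

[CSS] R. Connelly, J. D. Shen and A. D. Smith, *Ball packings with periodic constraints*, Discrete Comput. Geom. 52 (2014).

[H] M. Hindry, *Autour d'une conjecture de Serge Lang*, Invent. Math. 94 (1988).

[La] S. Lang, *Fundamentals of Diophantine Geometry*, Springer, 1983.

[Le] L. Leroux, *Computing the torsion points of a variety defined by lacunary polynomials*, arXiv:0911.2594.

[M] C. Martínez, *The number of maximal torsion cosets in subvarieties of tori*, arXiv:1509.05898.

[MT] J. Malestein and L. Theran, *Ultrarigid periodic frameworks*, arXiv:1404.2319.

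[P] S. C. Power, *Polynomials for crystal frameworks and the rigid unit mode spectrum*, Phil. Trans. R. Soc. A 372 (2014).

[S] H. Schmidt, *A short note on Manin–Mumford*, Int. J. Number Theory (2023), doi:10.1142/S1793042123500094; arXiv:2003.01689.

[Sc] G. Schefer, *Counting torsion points on subvarieties of the algebraic torus*, arXiv:2209.11441.
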